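\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{A short proof of the path-induced tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved a weak form of the Gy\'arf\'as-Sumner conjecture: a graph with bounded clique number and large enough chromatic number contains any given rooted tree, in such a way that all paths of the tree starting at the root are induced. We give a short proof, which assigns a lexicographically first path to each vertex and then colours greedily. For a tree with $n$ vertices and height $k$, and graphs with no clique of size $t$, it shows that chromatic number greater than $(k^2n)^{t-2}$ is enough.
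\end{abstract}

\section{Introduction}

Gy\'arf\'as~\cite{gyarfastree} and Sumner~\cite{sumner} independently proposed the following.

\begin{thm}\label{GSconj}
{\bf Conjecture: }Fix a tree $T$ and an integer $t\ge 1$. Then the graphs that contain neither an induced copy of $T$ nor a clique of size $t$ have bounded chromatic number.
\end{thm}

Gy\'arf\'as~\cite{gyarfasprob} proved this when $T$ is a path. See~\cite{survey} for other cases, and~\cite{polylog} for recent progress on general trees.

Let $(T,r)$ be a tree with root $r$. A {\em path-induced copy} of $(T,r)$ in a graph $G$ is an injection $\phi:V(T)\to V(G)$ that takes each path of $T$ starting at $r$ to an induced path of $G$. Such copies were used by Scott, Seymour and Spirkl~\cite{poly1} for graphs with no large complete bipartite subgraph. Nguyen, Scott and Seymour~\cite{NSS} proved the corresponding weakening of \ref{GSconj}:

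\begin{thm}\label{mainthm}
Fix a rooted tree $(T,r)$ and an integer $t\ge 1$. Then the graphs that contain neither a path-induced copy of $(T,r)$ nor a clique of size $t$ have bounded chromatic number.
\end{thm}

Our purpose is to give a simpler proof. The argument of~\cite{NSS} shows, by induction on the height of the tree, that each vertex either is the root of a copy or lies in a ``creature'' of small chromatic number, a creature being a set whose members have few neighbours outside it. It uses a maximal packing of smaller trees, and a lemma on deleting creatures, which is applied once to a minimal union of creatures and once to a critical graph.

Here we write down a colouring directly, with no creatures, packings or critical graphs. We give each vertex $v$ an induced path ending at $v$, the lexicographically first among those along which a greedy embedding of $T$ is never sure to succeed. The length of this path, together with one greedily chosen colour, splits the graph into parts with smaller clique number. The bound improves too. For the complete $d$-ary tree of height $k$, each increase in $t$ costs a factor $d^{\Theta(k^2)}$ in~\cite{NSS}, and at most $2k^2d^k$ here.

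Two ideas come from earlier work. Colouring by the length of an induced path is a form of the Gy\'arf\'as path argument~\cite{gyarfasprob}; compare the colourings of maximal cliques by Gravier, Ho\`ang and Maffray~\cite{GHM}, and the ``Gy\'arf\'as decompositions'' of Ossona de Mendez, Pilipczuk and Siebertz~\cite{OPS}. Also, we allow each vertex a few exceptional neighbours, at the price of a constant factor in the number of colours. That principle underlies the creature lemma of~\cite{NSS}, which goes back to Chudnovsky, Scott and Seymour~\cite{distantstars}.

Section 2 contains the whole proof of \ref{mainthm}, and assumes no earlier results. Section 3 sharpens the bound.

\section{The proof}

Graphs are finite and simple, and $\chi(G)$ is the chromatic number of $G$. Fix a rooted tree $(T,r)$ with $n$ vertices, and an integer $k\ge 1$ such that every path of $T$ starting at $r$ has at most $k$ edges.

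We view a path $P$ as a sequence of vertices. We write $|P|$ for its number of vertices, and $Pv$ for the sequence obtained by appending $v$. A {\em prefix} of $P$ is a nonempty initial segment, possibly $P$ itself. We declare certain induced paths of a graph $G$ to be {\em rich}, working downwards in length:
\begin{itemize}
\item every induced path with $k+1$ vertices is rich;
\item an induced path $P$ with $1\le |P|\le k$ is rich if there are at least $n$ vertices $v$ such that $Pv$ is a rich induced path.
\end{itemize}

\begin{thm}\label{greedy}
If some one-vertex path of $G$ is rich, then $G$ has a path-induced copy of $(T,r)$.
\end{thm}
\Proof
Map $r$ to this vertex. Embed the other vertices of $T$ one at a time, parents before children, so that the path from $r$ to each embedded vertex has a rich image. At each step the definition of ``rich'' offers at least $n$ choices, and fewer than $n$ vertices have been used.~\bbox

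\begin{thm}\label{split}
If $G$ has no path-induced copy of $(T,r)$, then $V(G)$ can be partitioned into at most $k^2n$ sets, none of which includes a maximal clique of $G$ of size at least two.
\end{thm}
\Proof
Call an induced path {\em poor} if none of its prefixes is rich. Poor paths have at most $k$ vertices, and every one-vertex path is poor, by \ref{greedy}. Order $V(G)$ arbitrarily, and order paths as in a dictionary (so a path comes after its proper prefixes). For each vertex $u$, let $P_u$ be the first poor path with last vertex $u$, and let
$$F(u)=\{v\in V(G):\ Qv \text{ is rich for some prefix $Q$ of $P_u$}\}.$$
Since $P_u$ has at most $k$ prefixes and none is rich, $|F(u)|<kn$.

\medskip
\noindent(1) {\em If $u,v$ are adjacent, $P_u<P_v$ and $v\notin F(u)$, then $P_v=Qv$ for some prefix $Q$ of $P_u$.}
\medskip

\noindent
The prefixes of $P_u$ are poor and come before $P_v$, so none of them ends at $v$; that is, $v$ is not on $P_u$. Let $Q$ be the shortest prefix of $P_u$ that ends at a neighbour of $v$. Then $Qv$ is an induced path, and it is poor because $v\notin F(u)$. Hence
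$$Q\le P_u<P_v\le Qv.$$
In a dictionary, every word between $Q$ and $Qv$ begins with $Q$; so $P_v$ begins with $Q$. Since $P_v$ is induced, and $v$ is adjacent to the last vertex of $Q$, we have $P_v=Qv$. Thus (1) holds.

\medskip

Go through the vertices $u$ in decreasing order of $P_u$, giving each a colour $c(u)\in\{1,\ldots,kn\}$ that has not yet been used in $F(u)$. Partition $V(G)$ according to the pair $(|P_u|,c(u))$. There are at most $k^2n$ parts.

Let $K$ be a clique within one part, with $|K|\ge 2$, and choose $u\in K$ with $P_u$ first. Every other $v\in K$ was coloured before $u$ and has the same colour, so $v\notin F(u)$. By (1), $P_v=Qv$ for some prefix $Q$ of $P_u$, and since $|P_v|=|P_u|$, this prefix is $P_u$ with $u$ removed. Thus $P_u$ has a penultimate vertex, and that vertex is adjacent to every member of $K$. So $K$ is not maximal.~\bbox

This gives \ref{mainthm}, in the following explicit form (when $t=1$ the graph has no vertices).

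\begin{thm}\label{mainthm2}
Let $t\ge 2$. If $G$ has no path-induced copy of $(T,r)$ and no clique of size $t$, then $\chi(G)\le (k^2n)^{t-2}$.
\end{thm}
\Proof
If $t=2$ then $G$ has no edges. If $t\ge 3$, every clique of size $t-1$ is maximal, so no part of the partition in \ref{split} includes one. By induction on $t$, each part induces a subgraph with chromatic number at most $(k^2n)^{t-3}$, and the bound follows.~\bbox

\section{Strengthenings}

If $G$ has no induced path with $k+1$ vertices, then no path is rich and the colours $c(u)$ are not needed, so the proof gives the bound $k^{t-2}$ of Gy\'arf\'as~\cite{gyarfasprob}. In fact the same base $k$ works for every tree of height $k$, if we postpone the greedy colouring until after the induction on $t$. A set $Y\subseteq V(G)$ is {\em $m$-degenerate} if every nonempty $X\subseteq Y$ contains a vertex with at most $m$ neighbours in $X$. Such a set can be properly coloured with $m+1$ colours.

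\begin{thm}\label{degenerate}
Let $t\ge 2$. If $G$ has no path-induced copy of $(T,r)$ and no clique of size $t$, then $V(G)$ can be partitioned into at most $k^{t-2}$ sets, each $(t-2)kn$-degenerate. In particular, $\chi(G)\le tnk^{t-1}$.
\end{thm}
\Proof
We use induction on $t$. The case $t=2$ is clear, so let $t\ge 3$, and define $P_u$ and $F(u)$ as in the proof of \ref{split}. Divide $V(G)$ into {\em groups}, putting distinct $u,v$ together when $P_u=Qu$ and $P_v=Qv$ for some nonempty path $Q$. Each group is a singleton or has a common neighbour, and so includes no clique of size $t-1$. By induction, we can label the vertices of each group from $\{1,\ldots,k^{t-3}\}$ so that, within the group, the vertices with any one label form a $(t-3)kn$-degenerate set. Partition $V(G)$ according to $|P_u|$ and the label of $u$. There are at most $k^{t-2}$ parts.

Let $X$ be a nonempty subset of one part. Choose $x\in X$ with $P_x$ first, and let $B$ be its group. Some $u\in X\cap B$ has at most $(t-3)kn$ neighbours in $X\cap B$. Let $v\in X\setminus B$ be adjacent to $u$. Then $P_u<P_v$: this is clear if $u=x$, and otherwise $P_u$ differs from $P_x$ only in its last term, while $P_v$ differs from $P_x$ in an earlier term. If $v\notin F(u)$, then statement (1) in the proof of \ref{split}, together with $|P_u|=|P_v|$, puts $v$ in $B$, which is impossible. Thus all neighbours of $u$ in $X\setminus B$ belong to $F(u)$, and so $u$ has at most $(t-2)kn$ neighbours in $X$.

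Consequently $\chi(G)\le k^{t-2}((t-2)kn+1)\le tnk^{t-1}$.~\bbox

Nguyen, Scott and Seymour~\cite{NSS} asked whether \ref{mainthm} holds with a bound polynomial in $t$. Since then, Nguyen~\cite{P5} has obtained a polynomial bound for the five-vertex path, and Zhou, Huang and Zhou~\cite{quasi} a quasi-polynomial bound for every path. The bound in \ref{degenerate} is linear in $n$, but exponential in $t$ when $k\ge 2$. We do not know whether the method here can be combined with that of~\cite{quasi} to give a quasi-polynomial bound for every rooted tree.

\end{document}
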